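\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\lem}[1]{Lemma~\ref{#1}}
\newcommand{\thm}[1]{Theorem~\ref{#1}}
\newcommand{\sect}[1]{Section~\ref{#1}}
\newcommand{\defn}{\emph}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\setlist[enumerate]{topsep=4pt,itemsep=0pt,label={\normalfont(\alph*)}}

\title{Dedekind's problem for left-compressed families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $w$ be the largest number of $r$-subsets of $[n]$ with the same sum. We show that $[n]^{(r)}$ has $2^{(1+o(1))w}$ left-compressed subfamilies whenever $\min(r,n-r)\to\infty$, and that the number of maximal left-compressed intersecting families is $2^{(\sqrt3/(2\pi)+o(1))4^r/r^2}$. The same method shows that Stanley's problem on symmetric chains in the compression order has an asymptotically positive answer. We also show that, for $n=2r$, no list of polynomially many families contains a solution to every maximum hitting problem.
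\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$, let $\pow[n]$ be its power set, and let $[n]^{(r)}$ consist of its subsets of size $r$. For $A=\{a_1<\cdots<a_r\}$ and $B=\{b_1<\cdots<b_r\}$, put $A\leq B$ when $a_i\leq b_i$ for every $i$. This is the \defn{compression order}, and its down-sets are the \defn{left-compressed} (or shifted) families. Since $[n]^{(r)}$ and $[n]^{(n-r)}$ are isomorphic orders, we assume that $n\geq 2r$.

Many problems in extremal set theory reduce to left-compressed families, and some are posed for them directly. Borg \cite{Borg} asked when the star at $1$ maximises the number of members meeting a given set $X$, among all left-compressed families that are \defn{intersecting} (have no two disjoint members). Barber \cite{Barber} answered this for large $n$ by studying the maximal left-compressed intersecting families, or \defn{MLCIFs}.

\begin{theorem}[Barber \cite{Barber}]\label{barber}
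The MLCIFs in $[2r]^{(r)}$ are the left-compressed families containing exactly one set from each complementary pair. For every $n\geq2r$, restriction to $[2r]$ is a bijection from the MLCIFs in $[n]^{(r)}$ to those in $[2r]^{(r)}$.
\end{theorem}

So the number $M_r$ of MLCIFs does not depend on $n$. Flower and Mycroft \cite{FM}, answering a question of Barber, showed that $M_r$ is doubly exponential in $r$, but their bounds leave the order of magnitude of $\log M_r$ open. Behind this lies a more basic problem.

\begin{question}
How many left-compressed subfamilies of $[n]^{(r)}$ are there, and what do most of them look like?
\end{question}

Call this number $N(n,r)$. The $r$-sets with a given sum form a \defn{layer}; let $w$ be the size of a largest layer. Different subsets of a layer generate different down-sets, so $N(n,r)\geq 2^w$. Stanley \cite{Stanley} proved that no antichain is larger than $w$, which with Dilworth's theorem gives $N(n,r)\leq(r(n-r)+2)^w$.

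The corresponding question for $\pow[n]$ ordered by inclusion is Dedekind's problem, for which Kleitman \cite{Kleitman} showed that the trivial lower bound has asymptotically the right logarithm. For products of chains see \cite{MS,PZ,FRT}. Those orders have the normalised matching property, and for large $r$ the compression order does not: only one set covers $\{1,\ldots,r-1,n\}$, although the next layer is larger. Our main result is that Kleitman's theorem holds nevertheless.

\begin{theorem}\label{main}
The following hold as $r\to\infty$, uniformly in $n\geq2r$.
\begin{enumerate}
\item We have
\[
 \log_2N(n,r)=\biggl(1+O\biggl(\sqrt{\frac{\log r}{r}}\biggr)\biggr)w\sim\frac{\binom nr}{\sqrt{\pi r(n-r)(n+1)/6}}.
\]
\item We have $\displaystyle\log_2M_r\sim\frac{\sqrt3}{2\pi}\cdot\frac{4^r}{r^2}$.
\item Almost all left-compressed subfamilies of $[n]^{(r)}$, and (for $n=2r$) almost all MLCIFs, differ from $\{A:\sum_{a\in A}a<r(n+1)/2\}$ in $o\bigl(\binom nr\bigr)$ sets.
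\end{enumerate}
\end{theorem}

There is a non-uniform version. A \defn{shifted complex} is a subfamily of $\pow[n]$ that is closed under taking subsets and whose $r$-sets are left-compressed for every $r$. Up to relabelling, these are the same objects as regular Boolean functions and complete simple games. The bounds on the logarithm of their number that we know of go back to Peled and Simeone \cite{PS}, and differ by a factor of order $\log n$.

\begin{theorem}\label{nonuniform}
The number of shifted complexes on $[n]$ is $2^{(\sqrt{6/\pi}+o(1))2^n/n^{3/2}}$. The number of left-compressed maximal intersecting subfamilies of $\pow[n]$ is $2^{(\sqrt{3/(2\pi)}+o(1))2^n/n^{3/2}}$.
\end{theorem}

In this paper a \defn{chain} never skips a layer. It is \defn{symmetric} if its ends are equally far below and above the middle of the order. Stanley \cite{Stanley} asked whether $[n]^{(r)}$, which he calls $L(r,n-r)$, can be partitioned into symmetric chains. This is known for some small values of $r$ (see for example \cite{Lindstrom,West}). We do not settle the exact problem, but we prove its asymptotic form.

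\begin{theorem}\label{symmetric}
As $r\to\infty$, uniformly in $n\geq2r$, all but $o\bigl(\binom nr\bigr)$ members of $[n]^{(r)}$ can be covered by disjoint symmetric chains.
\end{theorem}

Finally we return to hitting. Write $\A(X)$ for the set of members of $\A$ that meet $X$. Barber \cite{Barber} asked whether, for every $X$, a left-compressed intersecting family maximising $|\A(X)|$ can be found on some short list. Bowtell and Mycroft \cite{BM} found the optimal families when $n$ is large in terms of $r$. At the other extreme there is no list of polynomial length.

\begin{theorem}\label{list}
A list of left-compressed intersecting subfamilies of $[2r]^{(r)}$ that contains a maximiser of $|\A(X)|$ for every non-empty $X\subseteq[2r]$ has at least $r^{(1/8-o(1))\log_2r}$ members.
\end{theorem}

Our substitute for normalised matching is an explicit flow of chains, which passes through almost every set at almost the same rate. It is built from the weights in Proctor's $\mathfrak{sl}_2$ proof of Stanley's theorem \cite{Proctor}, although we use no algebra. We combine it with the Kleitman--Winston algorithm \cite{KW}. The general plan of counting antichains by feeding a random chain into that algorithm is taken from earlier work such as \cite{NSS,FRT}.

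\sect{weights} introduces the weights and shows that the sets at which they behave badly can be ignored. \sect{flow} constructs the flow. \sect{counting} proves Theorems~\ref{main} and~\ref{nonuniform}, \sect{chains} proves \thm{symmetric}, and \sect{hitting} proves \thm{list}. \sect{generalisations} collects some extensions and questions.

\section{Heights and weights}\label{weights}

We treat two orders $P$ at once. Each has a parameter $k$, which we take to be sufficiently large. Implied constants are absolute, and $o(1)$ refers to $k\to\infty$.

\subsection{The two orders}

In the \defn{uniform case}, $P=[n]^{(r)}$ and $k=r$. Here $B$ covers $A$ if it is obtained by \defn{moving} some $x\in A$ to $x+1\notin A$. In the \defn{non-uniform case}, $P=\pow[n]$ and $k=n$. The covers are the same moves together with the insertion of the element $1$, so the down-sets are the shifted complexes. In both cases a set has at most $k$ upper covers and at most $k$ lower covers.

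The \defn{height} $\rho(A)$ is $\sum_{a\in A}a$ minus the average of this sum over $P$. The average is $r(n+1)/2$ in the uniform case and $n(n+1)/4$ in the non-uniform case. Write $P_t$ for the layer of height $t$, and $w=\max_t|P_t|$. Each order has a \defn{mirror} symmetry that reverses the order and negates heights, given by $x\mapsto n+1-x$ in the uniform case and by complementation in the non-uniform case.

If $\rho(B)-\rho(A)=l$, then there are at most $l!$ chains from $A$ to $B$. Indeed, each step increases the $i$th largest element by one for some $i$ (count absent elements as $0$), and $A$ and $B$ determine the multiset of these indices $i$.

The variance of $\rho$ on $P$ is
\[
 \sigma^2=\frac{r(n-r)(n+1)}{12}\qquad\text{or}\qquad\sigma^2=\frac{n(n+1)(2n+1)}{24}
\]
in the two cases. As $k\to\infty$, the distribution of $\rho/\sigma$ tends to the standard normal, by the theorems of Mann and Whitney \cite{MW} and of Lindeberg respectively. Chebyshev's inequality gives $|P|\leq7\sigma w$, and $\sigma\leq n\sqrt k/3$. Hence
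\begin{equation}\label{crude}
 |P|\leq3n\sqrt k\,w,\qquad\text{and in the uniform case}\quad\binom n{r-1}\leq\frac{2r}n|P|\leq6k^{3/2}w.
\end{equation}

\subsection{Weights}

Give the move from $x$ to $x+1$ the weight $c_x$, where
\[
 c_x=x(n-x)\qquad\text{or}\qquad c_x=n(n+1)-x(x+1)
\]
in the two cases. In the non-uniform case, give the insertion of $1$ the weight $c_0/2$. Write $c(A,B)$ for the weight of a cover. Let $u(A)$ and $d(A)$ be the total weights of the covers going up and down from $A$. These definitions make sense for subsets of $[n]$ of any size. Put $Z=2\sigma^2$, and let $\kappa$ be $n^2/4$ or $n(n+1)$ in the two cases.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item For every $A\in P$ we have $u(A)-d(A)=-2\rho(A)$.
\item The average of $u$ over $P$ is $Z$.
\item All weights and all $|\rho(A)|$ are at most $\kappa$, and $\kappa\leq6Z/k$. In particular $u,d\leq6Z$ on $P$. Adding or deleting one element changes $u$ by at most $\kappa$.
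\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_x$ be the indicator of $x\in A$. The moves contribute $\sum_{x=1}^{n-1}c_x(\eta_x-\eta_{x+1})$ to $u-d$. In the uniform case $c_0=c_n=0$, so
\[
 u-d=\sum_{a\in A}(c_a-c_{a-1})=\sum_{a\in A}(n+1-2a).
\]
In the non-uniform case $c_n=0$ and there is a further term $c_0(1-2\eta_1)/2$, so
\[
 u-d=\frac{c_0}2+\sum_{a\in A}(c_a-c_{a-1})=\frac{n(n+1)}2-2\sum_{a\in A}a.
\]
This proves (a). The average of $u$ is
\[
 \frac{r(n-r)}{n(n-1)}\sum_{x=1}^{n-1}c_x=\frac{r(n-r)(n+1)}6\qquad\text{or}\qquad\frac14\sum_{x=0}^{n-1}c_x=\frac{n(n+1)(2n+1)}{12},
\]
which proves (b). The numerical bounds in (c) are immediate. Adding an element creates at most one upward step and destroys at most one, which gives the last assertion.
\end{proof}

Put $\eps=1000\sqrt{(\log k)/k}$, so that $\kappa=o(\eps Z)$. Call a set $A$ \defn{suspect} if $|u(A)-Z|>\eps Z/4$. Call it \defn{bad} if $|u(A)-Z|>\eps Z$, and \defn{good} if it is not bad.

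\begin{lemma}\label{suspect}
At most $k^{-49}nw$ members of $P$ are suspect. In the uniform case, at most $k^{-48}w$ members of $[n]^{(r-1)}$ are suspect.
\end{lemma}

\begin{proof}
Expose a random member of $P$, or of $[n]^{(r-1)}$, in at most $k$ steps: one element at a time in the uniform case, and one $\eta_x$ at a time otherwise. By \lem{basic}(c), each step changes the conditional expectation of $u$ by at most $2\kappa$. Azuma's inequality shows that $u$ is further than $\eps Z/8$ from its mean with probability at most
\[
 2\exp\Bigl(-\frac{\eps^2Z^2}{512k\kappa^2}\Bigr)\leq2\exp\Bigl(-\frac{\eps^2k}{18432}\Bigr)\leq k^{-50}.
\]
The mean is within $\kappa$ of $Z$. Now apply \eqref{crude}.
\end{proof}

\subsection{Intervals}

An \defn{interval} is a pair $\U_0\subseteq\U_1$ of down-sets of $P$. It \defn{contains} the down-sets $\D$ with $\U_0\subseteq\D\subseteq\U_1$, and the members of $\U_1\setminus\U_0$ are \defn{undecided}.

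When $n$ is much larger than $r$, there can be far more than $w$ bad sets. The next lemma removes this difficulty by cutting $P$ into two-dimensional slices, a device also used for products of chains in \cite{MS}.

\begin{lemma}\label{coarse}
There is a collection of at most $2^{w/k}$ intervals such that every down-set lies in one of them, and each has at most $k^5w$ undecided sets, of which at most $w/k$ are bad. Moreover, every layer contains at most $w/k$ bad sets.
\end{lemma}

\begin{proof}
In the non-uniform case take the single interval $(\emptyset,P)$, and use \eqref{crude} and \lem{suspect}.

In the uniform case, group the sets into \defn{slices} according to $R=\{a_3,\ldots,a_r\}$. Write $b=b(R)=a_3-1$. A slice is a copy of $\{(x,y)\in[b]^2:x<y\}$ with the product order. The sets $R\cup\{y\}$ with $y\leq b(R)$ are all distinct, so $\sum_Rb(R)\leq\binom n{r-1}$. If a slice contains a bad set, then all its sets $R\cup\{y\}$ are suspect by \lem{basic}(c). Therefore
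\begin{equation}\label{badslices}
 \sum_{\text{slices containing a bad set}}b(R)\leq k^{-48}w.
\end{equation}
A layer meets a slice in at most $b$ sets, so the last assertion follows.

Let $\D$ be a down-set and put $s=k^3$. For a slice with $b\leq s$ we record nothing. For a slice with $b>s$, divide $[b]^2$ into a $g\times g$ array of blocks of side at most $s$, where $g=\lceil b/s\rceil\leq2b/s$. Record the set $\E$ of blocks that contain a point lying weakly below a member of $\D$ in this slice. Then $\E$ is a down-set of $[g]^2$, so it has at most $4^g$ possible values.

The sets in a block outside $\E$ are known not to be in $\D$. The sets in block $(i,j)$ are known to be in $\D$ if $(i+1,j+1)\in\E$. At most one block on each diagonal remains. So in every slice, large or small, the record settles all but at most $4bs$ sets.

Let $\U_0$ be the down-set generated by the sets known to be in $\D$. Let $\U_1$ be the complement of the up-set generated by the sets known not to be in $\D$. By \eqref{crude} there are at most $2^{24k^{3/2}w/s}\leq2^{w/k}$ records, and each leaves at most $24sk^{3/2}w\leq k^5w$ sets undecided. By \eqref{badslices}, at most $4sk^{-48}w\leq w/k$ of these are bad.
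\end{proof}

\section{A flow of chains}\label{flow}

By \lem{basic}(a), the weights form an upward flow with sources below the middle of $P$ and sinks above it. We decompose this flow into chains. Put $m(A)=\max(u(A),d(A))$. From each $A$ of negative height release mass $2|\rho(A)|$. Mass at $A$ proceeds to an upper cover $B$ with probability $c(A,B)/m(A)$, and stops with the remaining probability. This defines a measure on chains, of total mass
\[
 T=\sum_{\rho(A)<0}2|\rho(A)|=\sum_{A\in P}|\rho(A)|.
\]
For a down-set $\D$, define its \defn{flux} to be $\Phi(\D)=-2\sum_{A\in\D}\rho(A)$.

\begin{lemma}\label{mass}\leavevmode
\begin{enumerate}
\item The chains through $A$ have mass $m(A)$, and the chains using a cover $(A,B)$ have mass $c(A,B)$. Chains stop only at positive height, and the mass starting or stopping at $A$ is $2|\rho(A)|$.
\item Conditioned on passing through a given set, a chain read downwards from that set is a Markov chain, which steps from $B$ to $A$ with probability $c(A,B)/m(B)$.
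\item The chains that start in a down-set $\D$ and stop outside it have mass $\Phi(\D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on height, the mass arriving at $A$ from below is $d(A)$. The mass released at $A$ is $m(A)-d(A)$ by \lem{basic}(a). So the total is $m(A)$, of which $c(A,B)$ proceeds to $B$ and $m(A)-u(A)$ stops. This gives (a).

The mass of the chains containing consecutive sets $A_0,\ldots,A_l$ is
\[
 m(A_0)\prod_{i=1}^l\frac{c(A_{i-1},A_i)}{m(A_{i-1})}=m(A_l)\prod_{i=1}^l\frac{c(A_{i-1},A_i)}{m(A_i)},
\]
which gives (b). For (c), subtract the mass stopping in $\D$ from the mass starting in $\D$.
\end{proof}

The flow determines the sizes of the layers. The resulting local limit theorem is known (see \cite{Takacs} for the uniform case), but we need the relation between $T$ and $w$ as well.

\begin{lemma}\label{layers}
We have $T=(1+O(\eps))Zw$ and $w\sim|P|/(\sigma\sqrt{2\pi})$. Uniformly over the heights $t$, the layer $P_t$ has $(e^{-t^2/2\sigma^2}+o(1))w$ members, and the chains meeting it have mass $(e^{-t^2/2\sigma^2}+o(1))T$.
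\end{lemma}

\begin{proof}
A chain meets a layer of height $t\leq0$ exactly when it starts at height at most $t$. On this layer $m=u$, and at most $w/k$ sets are bad by \lem{coarse}. So
\[
 \sum_{\rho(A)\leq t}2|\rho(A)|=\sum_{A\in P_t}u(A)=Z|P_t|+O(\eps Zw).
\]
The left side increases with $t$, and equals $T$ at the greatest non-positive height. Since $|P_t|=|P_{-t}|$, maximising over $t$ gives $T=(1+O(\eps))Zw$. As $\rho/\sigma$ is asymptotically normal and has variance $1$, the left side is
\[
 \frac{2\sigma|P|}{\sqrt{2\pi}}\bigl(e^{-t^2/2\sigma^2}+o(1)\bigr).
\]
The remaining claims follow for $t\leq0$. They follow for $t>0$ because the mirror symmetry preserves the weights.
\end{proof}

Write $\mu(\K)$ for the mass of the chains that meet $\K\subseteq P$. The next lemma says that a family with few comparable pairs cannot be much larger than this mass suggests.

\begin{lemma}\label{sparse}
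Let $1\leq l\leq8$ and $\theta=l!\,(12/k)^l$. Suppose that every member of $\K$ lies strictly above fewer than $\Delta$ members of $\K$, where $\Delta\theta<1$. Then the number of good sets in $\K$ is at most
\[
 \frac{l\,\mu(\K)}{(1-\Delta\theta)(1-\eps)Z}.
\]
\end{lemma}

\begin{proof}
Let $A$ be good. Every set at most $l$ steps above $A$ has $m\geq(1-\eps)Z-2l\kappa\geq Z/2$. So each downward step from such a set has probability at most $2\kappa/Z\leq12/k$. It follows that a chain read downwards from any set of height $\rho(A)+l$ passes through $A$ with probability at most $\theta$. By \lem{mass}(b), whenever $\rho(B)\geq\rho(A)+l$, the chains through both $A$ and $B$ have mass at most $\theta m(B)$.

Let $\K'$ consist of the good sets in $\K$. A chain containing $j\geq1$ members of $\K'$ contains at least $j-l$ pairs of them whose heights differ by at least $l$. Integrating over the chains that meet $\K'$ gives
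\[
 \sum_{B\in\K'}m(B)\leq l\,\mu(\K)+\Delta\theta\sum_{B\in\K'}m(B).
\]
Finally, $m\geq(1-\eps)Z$ on $\K'$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{nonuniform}}\label{counting}

We use the Kleitman--Winston algorithm in the following form.

\begin{lemma}\label{query}
Let $\Delta\geq1$, and consider an interval with $K$ undecided sets. The down-sets that it contains can be covered by at most $(e\Delta)^{K/\Delta}$ subintervals, in each of which every undecided set lies strictly above fewer than $\Delta$ undecided sets.
\end{lemma}

\begin{proof}
Fix a listing of $P$, and let $\D$ lie in the interval. While some undecided set lies strictly above at least $\Delta$ undecided sets, take the first such set $A$ and ask whether $A\in\D$. If so, add $A$ and everything below it to $\U_0$. If not, delete $A$ and everything above it from $\U_1$. The interval always contains $\D$.

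The answer is yes at most $K/\Delta$ times, and the collection of sets receiving this answer determines the whole process. The number of such collections is at most $\sum_{i\leq K/\Delta}\binom Ki\leq(e\Delta)^{K/\Delta}$.
\end{proof}

When $P$ is $[2r]^{(r)}$ or $\pow[n]$, call a down-set \defn{self-dual} if it contains exactly one set from each complementary pair. All of our upper bounds come from the next lemma.

\begin{lemma}\label{key}
For $0\leq\varphi\leq1$, at most $2^{(\varphi+O(\eps))w}$ down-sets have flux at most $\varphi T$. At most $2^{(\varphi/2+O(\eps))w}$ of these are self-dual.
\end{lemma}

\begin{proof}
Start with the intervals of \lem{coarse}, and refine each of them by \lem{query} with $\Delta=k^7$. This multiplies the number of intervals by at most $(ek^7)^{w/k^2}\leq2^{w/k}$. Apply \lem{sparse} with $l=8$, so that $\Delta\theta=o(1)$. Since $\mu\leq T=(1+o(1))Zw$ and at most $w/k$ undecided sets are bad, every interval now has at most $9w$ undecided sets.

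Refine again, with $\Delta=\eps k$. This multiplies the number of intervals by at most $(e\eps k)^{9w/\eps k}=2^{O(\eps w)}$, so there are $2^{O(\eps w)}$ intervals in all. Let $(\U_0,\U_1)$ be one of them, with undecided family $\K$. \lem{sparse} with $l=1$ and $\Delta\theta=12\eps$ gives
\[
 |\K|\leq(1+O(\eps))\frac{\mu(\K)}Z+\frac wk.
\]

Suppose that this interval contains a down-set $\D$ of flux at most $\varphi T$. A chain that meets $\K$, but neither starts nor stops there, must start in $\U_0$ and stop outside $\U_1$. It therefore starts in $\D$ and stops outside $\D$. By Lemmas~\ref{mass} and~\ref{basic}(c),
\[
 \mu(\K)\leq\Phi(\D)+\sum_{A\in\K}2|\rho(A)|\leq\varphi T+18w\kappa=\varphi T+O(Zw/k).
\]
Hence $|\K|\leq(\varphi+O(\eps))w$.

The interval contains at most $2^{|\K|}$ down-sets. For a self-dual down-set there is a choice only at those complementary pairs of which both members are undecided, so at most $2^{|\K|/2}$ of them are self-dual.
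\end{proof}

Every down-set has flux at most $T$. So \lem{key} and the trivial lower bound show that $P$ has $2^{(1+O(\eps))w}$ down-sets. With the value of $w$ from \lem{layers}, this proves \thm{main}(a) and the first part of \thm{nonuniform}.

We next show that there are $2^{(1/2+o(1))w}$ self-dual down-sets. The upper bound is in \lem{key}. For the lower bound, put $\rho'=\rho$ if the heights are integers, and
\[
 \rho'(A)=\rho(A)+\one_{n\in A}-\tfrac12
\]
otherwise. In either case $\rho'$ is strictly increasing on $P$ and changes sign under complementation. We obtain a self-dual down-set by taking all sets with $\rho'<0$, together with either member of each complementary pair with $\rho'=0$.

If the heights are integers, then there are $|P_0|/2\sim w/2$ such pairs. Otherwise the pairs correspond to the sets with $n\notin A$ and $\rho(A)=1/2$. These sets form a layer of $[2r-1]^{(r)}\cong[2r-1]^{(r-1)}$ or of $\pow[n-1]$, whose height in that order is $O(k)=o(\sigma)$. That order has $|P|/2$ members and variance $(1+o(1))\sigma^2$, so \lem{layers} again gives $(1/2+o(1))w$ pairs.

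For $P=[2r]^{(r)}$, the self-dual down-sets are the MLCIFs by \thm{barber}, and
\[
 w\sim\frac{4^r/\sqrt{\pi r}}{\sqrt{\pi r^3/3}}=\frac{\sqrt3\,4^r}{\pi r^2}.
\]
This proves \thm{main}(b). For $P=\pow[n]$, the map $\D\mapsto\pow[n]\setminus\D$ followed by the reflection $x\mapsto n+1-x$ is a bijection from self-dual down-sets to left-compressed maximal intersecting families. This completes the proof of \thm{nonuniform}.

It remains to prove \thm{main}(c). Let $\T=\{A:\rho(A)<0\}$. For every down-set $\D$,
\[
 T-\Phi(\D)=\sum_{A\in\D\triangle\T}2|\rho(A)|.
\]
Fix $\delta>0$ and suppose that $|\D\triangle\T|\geq\delta|P|$. By asymptotic normality, at most $\delta|P|/2$ sets have $|\rho|\leq\delta\sigma/2$. Hence $T-\Phi(\D)\geq\delta^2\sigma|P|/2\geq\delta^2T/2$. By \lem{key} with $\varphi=1-\delta^2/2$, such $\D$ make up a proportion $2^{-\Omega(\delta^2w)}$ of all down-sets, and the same holds among self-dual down-sets.\qed

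\section{Proof of \thm{symmetric}}\label{chains}

In this section $P=[n]^{(r)}$. We first show that we can discard every chain that contains a bad set.

\begin{lemma}\label{avoid}
The chains containing a bad set have mass $o(T)$.
\end{lemma}

\begin{proof}
Let $f(A)$ be $0$ if $|u(A)-Z|\leq\eps Z/2$ and $1$ if $|u(A)-Z|\geq\eps Z$, interpolating linearly in between. On a chain containing a bad set, the initial value of $f$ and the total variation of $f$ sum to at least $1$. So the mass in question is at most
\[
 \sum_A2|\rho(A)|f(A)+\sum_{B\text{ covers }A}c(A,B)\,|f(B)-f(A)|.
\]
Since $2|\rho|\leq rn$, \lem{suspect} bounds the first sum by $k^{-48}n^2w$.

Consider a cover that moves $x$ and contributes to the second sum. Both $A$ and $A\setminus\{x\}$ are suspect, by \lem{basic}(c). If $x-1,x+2\notin A$, then $|u(B)-u(A)|=|c_{x+1}-c_x|\leq n$, so these covers contribute at most
\[
 k^{-49}nw\cdot6Z\cdot\frac{2n}{\eps Z}=O(k^{-48}n^2w).
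\]
For the other covers, $A\setminus\{x\}$ determines $x$ up to $2r$ choices. So they contribute at most $2r\cdot k^{-48}w\cdot\kappa$. All three bounds are $o(n^2w)$, and $T\sim Zw\geq n^2w$.
\end{proof}

We build the symmetric chains from the middle outwards, as in Griggs's argument for orders with normalised matching \cite{Griggs}, but cross many layers at each step.

\begin{lemma}\label{extend}
Fix $0\leq z<z'$, and let $t=z\sigma+O(1)$ and $t'=z'\sigma+O(1)$ be non-negative heights. Let $\C$ consist of $(e^{-z^2/2}-o(1))w$ disjoint chains from $P_{-t}$ to $P_t$. Then there are $(e^{-z'^2/2}-o(1))w$ disjoint chains from $P_{-t'}$ to $P_{t'}$, each extending a member of $\C$.
\end{lemma}

\begin{proof}
For each chain from $P_{-t'}$ to $P_{-t}$, take the mass of the chains in the flow that contain it and avoid bad sets, and divide by $(1+\eps)Z$. This gives a fractional packing of chains, in which the load on every set is at most $1$. By Lemmas~\ref{layers} and~\ref{avoid}, its total value is $(e^{-z'^2/2}-o(1))w$.

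Read downwards, a chain at a good set of height $-h\leq0$ continues with probability $d/u\leq1-2h/((1+\eps)Z)$. So the load on each set in $P_{-t}$ is at most
\[
 \prod_{h=t}^{t'-1}\Bigl(1-\frac h{(1+\eps)\sigma^2}\Bigr)\leq q+o(1),\qquad\text{where }q=e^{-(z'^2-z^2)/2}.
\]
But $|P_{-t}|=(e^{-z^2/2}+o(1))w$, so the average load on $P_{-t}$ is $q-o(1)$. Hence there is $q'=q-o(1)$ such that all but $o(w)$ sets in $P_{-t}$ have load at least $q'$. The mirror image of this packing is a packing of chains from $P_t$ to $P_{t'}$ with the same properties.

All but $o(w)$ members of $\C$ have load at least $q'$ at both ends. Scale down the two packings so that these ends have load exactly $q'$ and the other sets in $P_{\pm t}$ have load $0$, and join the packings along $\C$. The result is a flow of value $(e^{-z'^2/2}-o(1))w$ from $P_{-t'}$ to $P_{t'}$. It has load at most $1$ on every set, and between heights $-t$ and $t$ it uses only the chains in $\C$. The integrality theorem for network flows gives the required disjoint chains.
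\end{proof}

Fix $\delta>0$ and an integer $J$. Let $t_0\in\{0,1/2\}$ be the least non-negative height, and put $t_j=t_0+\lfloor j\delta\sigma\rfloor$.

There is a family $\C_0$ of $(1-o(1))w$ disjoint chains from $P_{-t_0}$ to $P_{t_0}$. This is clear if $t_0=0$. If $t_0=1/2$, then the values $c(A,B)/((1+2\eps)Z)$ on covers between good sets in these two layers form a fractional matching of value $(1-o(1))w$, and we apply K\H{o}nig's theorem. Now \lem{extend} gives families $\C_1,\ldots,\C_J$, where $\C_j$ consists of $(e^{-(j\delta)^2/2}-o(1))w$ disjoint chains from $P_{-t_j}$ to $P_{t_j}$, each extending a member of $\C_{j-1}$.

Keep all of $\C_J$, and for $j<J$ keep the members of $\C_j$ that were not extended. These chains are disjoint and symmetric. They cover $|\C_j|$ sets in each layer $P_t$ with $t_{j-1}<|t|\leq t_j$, and so they cover at least
\[
 \Bigl(2\delta\sum_{j=1}^Je^{-(j\delta)^2/2}-o(1)\Bigr)\sigma w
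\]
sets in all. Since $|P|\sim\sqrt{2\pi}\,\sigma w$, the proportion covered can be made arbitrarily close to $1$ by choosing $\delta$ small and then $J$ large.\qed

\section{Proof of \thm{list}}\label{hitting}

Let $n=2r$. Enlarging a family cannot decrease $|\A(X)|$, so we may assume that the list consists of MLCIFs. Both members of a complementary pair meet $X$ unless one of them contains $X$. So an MLCIF is optimal for $X$ exactly when it has as many members containing $X$ as possible.

Identify an $r$-set $A$ with the walk $W_A(t)=2|A\cap[t]|-t$, which steps up at the elements of $A$ and down elsewhere. Then $B\leq A$ if and only if $W_B\geq W_A$ everywhere. Say that $A$ and $B$ \defn{clash} if $W_A+W_B\leq0$ everywhere. In that case $A^c\leq B$, so no MLCIF contains both $A$ and $B$.

\begin{lemma}\label{forced}
Let $0<|X|\leq r$, and let $Y$ be the greatest $r$-set containing $X$. If an $r$-set $A\supseteq X$ does not clash with $Y$, then $A$ belongs to every MLCIF that is optimal for $X$.
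\end{lemma}

\begin{proof}
Since $W_A\geq W_Y$, the walk $W_A$ is positive somewhere. So no two complementary sets both lie weakly below $A$. Given an MLCIF $\A$ with $A\notin\A$, add every $B\leq A$ and delete every $B^c$ with $B\leq A$. The result is a self-dual down-set, so it is an MLCIF.

No deleted set contains $X$, for otherwise $0=W_B+W_{B^c}\geq W_A+W_Y$ everywhere. As $A$ has been added, $\A$ was not optimal.
\end{proof}

Put
\[
 j=\lfloor\tfrac14\log_2r\rfloor,\qquad h_i=4^i,\qquad H=4^{j+1},\qquad L=\Bigl\lfloor\frac{r-H}{Hj}\Bigr\rfloor-1=r^{1/2-o(1)}.
\]
We construct $L^j$ sets $Y$ by describing their walks. Each walk begins with $H$ steps down and ends with $H$ steps up. In between, it zigzags between $-H$ and $-H+1$, except at $j$ peaks.

To place the peaks, divide the first $2Hj(L+1)$ steps of the zigzag into $j$ \defn{stages}, each made of $L+1$ \defn{slots} of $2H$ steps. In stage $i$, choose one of the $L$ slots other than the first. In that slot the walk climbs straight to $-h_i$, descends straight to $-H$, and then resumes its zigzag.

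Let $X$ be $Y$ without its last $H$ elements, so that $Y$ is the greatest $r$-set containing $X$. Form $A_i$ from $Y$ by turning $h_i+1$ down-steps in the first slot of stage $i$ into up-steps, and the first $h_i+1$ of the final $H$ up-steps into down-steps. Then $X\subseteq A_i$, and at the $i$th peak
\[
 W_{A_i}+W_Y=(h_i+2)-h_i>0.
\]
By \lem{forced}, every MLCIF that is optimal for $X$ contains $A_i$.

Now let $Y$ and $Y'$ have different peaks in stage $i$. We check that the corresponding sets $A_i$ and $A_i'$ clash. Their walks exceed those of $Y$ and $Y'$ by at most $2h_i+2$.
\begin{itemize}[topsep=4pt,itemsep=0pt]
\item Before stage $i$ they agree with $W_Y$ and $W_{Y'}$, which are non-positive.
\item At each time in stage $i$, one of $W_Y$ and $W_{Y'}$ is at most $-H+1$ and the other is at most $-h_i$. So $W_{A_i}+W_{A_i'}\leq3h_i+5-H\leq0$.
\item From the end of stage $i$ until the final $H$ steps, both walks are at most $(-4h_i+1)+(2h_i+2)\leq0$.
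\item In the final $H$ steps both walks descend and then climb to $0$, so they remain non-positive.
\end{itemize}
Thus no MLCIF is optimal for two of our sets $X$, and the list has at least $L^j=r^{(1/8-o(1))\log_2r}$ members.\qed

\section{Improvements and generalisations}\label{generalisations}

\lem{key} also counts families of prescribed density. Fix $z\leq0$, and let $\alpha$ be the probability that a standard normal variable is at most $z$. A down-set with at most $\alpha|P|$ members has flux at most $(e^{-z^2/2}+o(1))T$, since the flux is largest when the lowest sets are taken. Subsets of a layer slightly below height $z\sigma$ give a matching lower bound. So the number of such down-sets is $2^{(e^{-z^2/2}+o(1))w}$.

The error in \thm{main}(a) is probably much smaller than we have shown. For $n=2r$ a typical set has about $r/2$ upper covers, so isolated departures from a single layer should be exponentially rare.

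\begin{question}
Is $\log_2N(2r,r)=(1+e^{-\Omega(r)})w$?
\end{question}

Our proof of \thm{symmetric} discards the sets at which the flow is far from its average. An exact decomposition would have to deal with these sets as well.

\begin{question}
Can $[n]^{(r)}$ be partitioned into symmetric chains whenever $\min(r,n-r)$ is sufficiently large?
\end{question}

There are fewer than $4^r$ hitting problems when $n=2r$, so by \thm{main}(b) only a tiny proportion of the MLCIFs are needed to solve them all. \thm{list} leaves a wide gap.

\begin{question}
Must a list containing an optimal family for every $X\subseteq[2r]$ have length exponential in $r$?
\end{question}

\end{document}
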